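\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[textwidth=16cm,textheight=22cm,centering]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}{\bf Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Un}{\mathrm{U}}
\newcommand{\SU}{\mathrm{SU}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\fsl}{\mathfrak{sl}}
\newcommand{\fsu}{\mathfrak{su}}
\newcommand{\cU}{\mathcal{U}}

\title{Complete chaos for generic dual-unitary quantum circuits}
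\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $U$ be a dual-unitary gate on $\C^d\otimes\C^d$ which is not a swap up to one-site unitaries. We prove that $(a\otimes b)U$ is completely chaotic for almost all $a,b\in\Un(d)$: at every width, its two-replica light-cone transfer matrices have no unimodular eigenvalues beyond those forced by dual-unitarity. This confirms, in every local dimension, the genericity predicted by Bertini--Kos--Prosen and by Claeys--Lamacraft. For qubits we obtain the corresponding statement for any number of replicas. The proof combines a rigidity property of the leading eigenvectors with an analogue, for biunitary matrices, of the absence of identities with constants in $\GL_d(\C)$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and Main Results}

\subsection{Background}
Fix $d\geqslant2$, put $V=W=\C^d$, and let $F$ be the swap on $\C^d\otimes\C^d$. To a unitary gate $U$ on $\C^d\otimes\C^d$ we attach
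\[
u=FU=\sum_{i,j}e_{ij}\otimes u_{ij}\in\End(V)\otimes\End(W).
\]
The gate is \emph{dual-unitary} if the partial transpose $\sum e_{ji}\otimes u_{ij}$ is also unitary \cite{BKP19,GL19}. We call it \emph{interacting} if $u$ is not a tensor product of two operators, and we call $(a\otimes b)U$, for $a,b\in\Un(d)$, a \emph{dressing} of $U$. Brickwork circuits built from one dual-unitary gate are among the few non-integrable many-body systems in which dynamical quantities can be computed exactly; see the survey \cite{BCP25}.

Two-point functions of such a circuit are governed by a quantum channel on one site. Out-of-time-order correlators and operator entanglement are governed by an infinite sequence of transfer matrices. For $x\geqslant1$, let
\[
\cU_x=u_{1,W}\,u_{2,W}\cdots u_{x,W}\in\End(V^{\otimes x}\otimes W).
\]
Up to a shift of the tensor factors, this is a staircase of $x$ gates along a light ray. Let $C_k$ be the cyclic shift of $W^{\otimes k}$ for which $\Tr((m_1\otimes\cdots\otimes m_k)C_k)=\Tr(m_1\cdots m_k)$. The \emph{transfer matrix of width $x$ with $k$ replicas} is
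\begin{equation}\label{eq:transfer}
T_x^{(k)}(S)=\frac1d\Tr_{W^{\otimes k}}\Big[\cU_x^{\otimes k}(S\otimes1)(\cU_x^*)^{\otimes k}(1\otimes C_k)\Big],\qquad S\in\End(V^{\otimes x})^{\otimes k}.
\end{equation}
It is a contraction for the Hilbert--Schmidt norm. Identify $\End(V^{\otimes x})$ with $V^{\otimes x}\otimes\overline V^{\otimes x}$, the conjugate factors being listed in reverse order. A non-crossing pairing of the $2kx$ factors in which each $V$ is joined to a $\overline V$ defines a vector, obtained by placing $\sum e_i\otimes\overline e_i$ on every pair. Dual-unitarity forces these \emph{non-crossing vectors} to be fixed by $T_x^{(k)}$. For $k=2$ they span a space of dimension $x+1$.

\begin{definition}
A dual-unitary gate $U$ is \emph{completely chaotic} if, for $U$ and for its mirror image $FUF$, and for every $x\geqslant1$, the operator $T_x^{(2)}$ has exactly $x+1$ eigenvalues of modulus one, counted with multiplicity.
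\end{definition}

Bertini, Kos and Prosen \cite{BKP20} introduced this notion in their study of local-operator entanglement. Claeys and Lamacraft \cite{CL20} used it, under the name ``maximally chaotic'', for out-of-time-order correlators. On the basis of numerical computations at small widths, the property is expected to hold for generic gates, and it serves as a hypothesis in these works. We are not aware of an earlier proof for any gate. The nearest rigorous results are:
\begin{itemize}
\item the description of two-point functions by $T_1^{(1)}$ in \cite{BKP19}, and the study of this channel under dressing by Aravinda, Rather and Lakshminarayan \cite{ARL21};
\item the evaluation of the spectral form factor of dual-unitary qubit circuits by Bertini, Kos and Prosen \cite{BKP21}, in which the transfer matrix is averaged over disorder.
\end{itemize}
The same algebraic structure occurs in operator algebras under the name biunitarity; see \cite{CLV23} for the dictionary. Related results in that subject include:
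\begin{itemize}
\item the inner faithful matrix models of quantum permutation groups constructed by Brannan, Chirvasitu and Freslon \cite{BCF20};
\item the recent theorems of Bisch and Nicoara \cite{BN26a,BN26b}, which produce Hadamard matrices with Temperley--Lieb standard invariant and so answer a question of Jones \cite{Jo99}. They rest on congruences, and concern the spin model analogue of width one.
\end{itemize}

\subsection{Main result}
We prove the expected genericity for every interacting gate.

\begin{theorem}\label{thm:main}
Let $d\geqslant2$, and let $U$ be an interacting dual-unitary gate on $\C^d\otimes\C^d$. Then $(a\otimes b)U$ is completely chaotic for Haar-almost every $(a,b)\in\Un(d)\times\Un(d)$.
\end{theorem}

\begin{remark}
The pair $(a,b)$ is chosen once, and the same gate is used throughout space and time. Thus the theorem concerns individual translation-invariant circuits. It does not require a parametrization of dual-unitary gates, which is not available for $d\geqslant3$. By Fubini's theorem, complete chaos holds almost surely for every probability measure on interacting dual-unitary gates that is invariant under dressing.
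\end{remark}

\begin{remark}
Neither restriction can be removed. For a non-interacting gate all the transfer matrices are unitary. If $u$ is diagonal, then $T_x^{(2)}$ fixes all $d^{2x}$ diagonal matrix units, so exceptional dressings exist.
\end{remark}

\begin{remark}
Conjugating $u$ by a product unitary replaces \eqref{eq:transfer} by a unitarily equivalent operator. Hence one may equally dress $U$ on the right, or on both sides. It follows that the theorem also holds under conventions in which $U$ is replaced by its adjoint or its transpose.
\end{remark}

For the gates in Theorem \ref{thm:main}, the powers of $T_x^{(2)}$ converge exponentially to the orthogonal projection onto the span of the non-crossing vectors. This is the assumption behind
\begin{itemize}
\item the limit formulas of \cite{BKP20} for the second R\'enyi entropy of a local operator,
\item the limit formulas of \cite{CL20} for out-of-time-order correlators,
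\end{itemize}
both taken at a fixed distance from the light cone. Our argument gives no bound on the rate of convergence that is uniform in $x$, and we make no claim about limits in which $x$ grows with time.

Higher out-of-time-order correlators involve more replicas; see Chen and Kudler-Flam \cite{CK25} for their relation to free probability. For qubits we can treat all of them.

\begin{theorem}\label{thm:qubit}
Let $U$ be an interacting dual-unitary gate on $\C^2\otimes\C^2$. For almost every dressing of $U$, and all $x,k\geqslant1$, the only eigenvalue of modulus one of $T_x^{(k)}$ is $1$, and its eigenspace is spanned by the non-crossing vectors.
\end{theorem}

\begin{remark}
For each $d\geqslant3$ the analogue of Theorem \ref{thm:qubit} fails already at $k=3$; see Appendix \ref{sec:appendix}.
\end{remark}

\subsection{Structure of this paper}
Section \ref{sec:blocks} sets up a calculus of biunitary matrices, and Section \ref{sec:local} contains the computations involving the one-site channel.

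A dressing replaces $u$ by $(A\otimes B)u$. The first difficulty is that an unwanted eigenvector may move with $(A,B)$, in which case it is invisible after averaging. We show in Section \ref{sec:rigidity} that this does not happen generically. The leading eigenvectors are $\SU(d)$-invariant, and they remain eigenvectors for \emph{every} $B$.

An unwanted eigenvector therefore gives an identity in a variable matrix $B$ whose constants are biunitaries. Section \ref{sec:identities} excludes such identities. For ordinary matrices as constants, this is the theorem of Golubchik--Mikhalev \cite{GM82} and Tomanov \cite{To85} on identities with constants in $\GL_d$, and we borrow the classical device of taking a leading coefficient along a one-parameter subgroup. In our setting the leading coefficient is an operator which may have a large kernel. We get round this by applying it to just over half of the word, where an induction shows that the eigenvector is maximally mixed. The theorems are deduced in Section \ref{sec:proofs}.

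\section{Biunitary Blocks and Transfer Matrices}\label{sec:blocks}

\subsection{Notation for blocks}
Write $M=\End(W)$, let $\tr=d^{-1}\Tr$ be its normalized trace, and put $K=\SU(d)$. The spaces $E,E',\dots$ below are finite-dimensional unitary representations of $K$, and \emph{invariant} means fixed by $K$. Identity operators on spectator factors are omitted.

\begin{definition}
A \emph{block} from $E$ to $E'$ is an element $X=\sum e_{ij}\otimes x_{ij}$ of $\Hom(E,E')\otimes M$ such that, in orthonormal bases, the matrices $(x_{ij})$ and $(x_{ij}^*)$ are both unitary. Explicitly,
\begin{equation}\label{eq:biunitary}
\sum_jx_{ij}x_{kj}^*=\sum_jx_{ij}^*x_{kj}=\delta_{ik},\qquad\sum_ix_{ij}^*x_{il}=\sum_ix_{ij}x_{il}^*=\delta_{jl}.
\end{equation}
The block is \emph{inert} if it belongs to $\Hom(E,E')\otimes1$.
\end{definition}

No compatibility between $X$ and the action of $K$ is required. We regard $X$ as a unitary map $E\otimes W\to E'\otimes W$. For $\xi\in E$ we write
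\[
X\xi=\sum_{i,j}\xi_j\,e_i\otimes x_{ij}\in E'\otimes M.
\]
A gate $U$ is dual-unitary exactly when $u$ is a block from $V$ to $V$. A unitary $B\in M$ is a block from $\C$ to $\C$.

The \emph{product} $XY$ of two blocks acts between the tensor products of their spaces and has entries $x_{ij}y_{kl}$. The \emph{conjugate} $\overline X$ acts between the conjugate spaces and has entries $x_{ij}^*$. Both are blocks, as is the adjoint $X^*$. After reordering the tensor factors we have $\overline{XY}=\overline Y\,\overline X$, and $\overline B=B^{-1}$. We put $\Ad X=X\overline X$. Under the identification $E\otimes\overline E=\End(E)$,
\begin{equation}\label{eq:Ad}
(\Ad X)S=X(S\otimes1)X^*.
\end{equation}

Let $v$ be a block from $V$ to $V$, and let $w$ be a word in the letters $+,-$. Substituting $v$ for $+$ and $\overline v$ for $-$ gives a block $v^w$ on a tensor product $V^w$ of copies of $V$ and $\overline V$. The empty word gives the trivial block $1$. The conjugate of $v^w$ is $v^{\overline w}$, where $\overline w$ is $w$ reversed and with its signs changed. We call $w$ \emph{balanced} if the two letters occur equally often.

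We write $\pi_w$ for the natural representation of $\Un(d)$ on $V^w$. For $\gamma\in\End(V)$, we write $\gamma_w$ for the corresponding Lie algebra action. It is the sum of $\gamma$ over the factors $V$ and of $-\gamma^{\mathsf T}$ over the factors $\overline V$.

\begin{lemma}\label{lm:traces}
Let $X$ be a block from $E$ to $E'$. For $S\in\End(E)$, $S'\in\End(E')$ and $m\in M$, we have
\begin{gather}
\Tr_{E'}\big(X(S\otimes1)X^*\big)=\Tr(S)1,\qquad\Tr_{E}\big(X^*(S'\otimes1)X\big)=\Tr(S')1,\label{eq:traceE}\\
(\id\otimes\tr)\big(X(1\otimes m)X^*\big)=\tr(m)1.\label{eq:traceW}
\end{gather}
\end{lemma}

\begin{proof}
The two partial traces in \eqref{eq:traceE} are $\sum_{j,l}S_{jl}\sum_ix_{ij}x_{il}^*$ and $\sum_{i,k}S'_{ik}\sum_jx_{ij}^*x_{kj}$. The $(i,k)$ entry in \eqref{eq:traceW} is $\tr(m\sum_jx_{kj}^*x_{ij})$. Now apply \eqref{eq:biunitary}.
\end{proof}

By linearity, these identities remain valid in the presence of spectator factors.

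\subsection{Transparent vectors}
For a block $X$ put $T_X=(\id\otimes\tr)X\in\Hom(E,E')$. Since $\cU_x$ is the product of $x$ copies of the block $u$, formulas \eqref{eq:transfer} and \eqref{eq:Ad} give
\begin{equation}\label{eq:word}
T_x^{(k)}=T_{u^w},\qquad w=(+^x-^x)^k.
\end{equation}
We call $(\xi,\eta)\in E\times E'$ a \emph{pair} for $X$ if $X\xi=\eta\otimes1$, that is, if $X(\xi\otimes y)=\eta\otimes y$ for all $y\in W$. In this case $X^*\eta=\xi\otimes1$ and $\|\xi\|=\|\eta\|$, and we say that $\xi$ is \emph{transparent}. The transparent vectors form a linear space. This is the flatness condition of subfactor theory \cite{Jo99}.

\begin{lemma}\label{lm:transparent}
The operator $T_X$ is a contraction, and $\|T_X\xi\|=\|\xi\|$ if and only if $\xi$ is transparent. In particular, if $E=E'$ and $|\lambda|=1$, then $T_X\xi=\lambda\xi$ if and only if $X\xi=\lambda\xi\otimes1$.
\end{lemma}

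\begin{proof}
Give $M$ the inner product defined by $\tr$. Then $\|X\xi\|=\|\xi\|$, and $T_X\xi\otimes1$ is the orthogonal projection of $X\xi$ onto $E'\otimes1$.
\end{proof}

\begin{lemma}\label{lm:marginal}
Let $(\xi,\eta)$ be a pair for a product $Y_1ZY_2$ of three blocks. Let $\sigma$ and $\sigma'$ be obtained from $\xi\xi^*$ and $\eta\eta^*$ by tracing out the first and third factors. Then $(\sigma,\sigma')$ is a pair for $\Ad Z$.
\end{lemma}

\begin{proof}
The hypothesis gives
\[
ZY_2(\xi\xi^*\otimes1)Y_2^*Z^*=Y_1^*(\eta\eta^*\otimes1)Y_1.
\]
Trace out the first and third factors. By \eqref{eq:traceE}, the left side becomes $Z(\sigma\otimes1)Z^*$ and the right side becomes $\sigma'\otimes1$.
\end{proof}

\subsection{Sub-blocks}
Suppose that $R\subset E$ and $R'\subset E'$ are $K$-stable subspaces with $X(R\otimes W)=R'\otimes W$. Then $X$ is the direct sum of its restrictions to $R$ and $R^\perp$, and both restrictions are blocks. We call them \emph{sub-blocks} of $X$. A non-zero block is \emph{irreducible} if it has no sub-block with $R\neq0,E$. Every block is a direct sum of irreducible sub-blocks. Direct sums are compatible with products and conjugates, and the components of a pair along a direct sum are again pairs.

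\begin{lemma}\label{lm:schur}
If $X$ is irreducible and $(S,S')$ is a pair of invariant operators for $\Ad X$, then $S$ is scalar.
\end{lemma}

\begin{proof}
The relation $X(S\otimes1)X^*=S'\otimes1$ passes to adjoints, so we may assume that $S$ and $S'$ are Hermitian. It then passes to their spectral projections. These are invariant, and so they define sub-blocks of $X$.
\end{proof}

\section{Local Computations}\label{sec:local}

From now on, $u$ is a fixed block from $V$ to $V$ which is not a tensor product. For any block $v$ from $V$ to $V$, the \emph{one-site channel} is
\[
\Theta_v(S)=T_{\Ad v}S=(\id\otimes\tr)\big(v(S\otimes1)v^*\big),\qquad S\in\End(V).
\]
It commutes with taking adjoints and, by \eqref{eq:traceE}, preserves the trace. Hence it preserves $\fsl_d$ and $\fsu_d$. Let
\[
D=\{S\in\End(V):u(S\otimes1)u^*\in\End(V)\otimes1\}
\]
be the space of transparent vectors of $\Ad u$. It is a unital $*$-subalgebra, on which $\Theta_u$ is a trace-preserving $*$-homomorphism. Two representations of $D$ with the same character are equivalent, so there is $g_0\in\Un(d)$ with
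\begin{equation}\label{eq:g0}
\Theta_u(S)=g_0Sg_0^{-1},\qquad S\in D.
\end{equation}
Moreover,
\begin{equation}\label{eq:proper}
D\neq\End(V).
\end{equation}
Otherwise $(g_0^{-1}\otimes1)u$ would commute with $\End(V)\otimes1$, and $u$ would be a tensor product.

\subsection{Mixing of the one-site channel}

\begin{lemma}\label{lm:mixing}
For almost every $A\in\Un(d)$ and every $B\in\Un(d)$, the channel $\Theta_{(A\otimes B)u}$ has spectral radius less than $1$ on $\fsl_d$.
\end{lemma}

\begin{proof}
This channel is the contraction $S\mapsto A\Theta_u(S)A^{-1}$. Suppose it has an eigenvector $S\in\fsl_d$ with eigenvalue $\lambda$ of modulus one. Then $S\in D$ by Lemma \ref{lm:transparent}, and \eqref{eq:g0} gives $A'SA'^{-1}=\lambda S$ with $A'=Ag_0$.

For almost every $A$, the eigenvalues $a_i$ of $A'$ are distinct, and so are the ratios $a_i/a_j$ with $i\neq j$. In an eigenbasis of $A'$, the matrix $S$ is then either diagonal and non-scalar, or a multiple of some $e_{ij}$ with $i\neq j$. In both cases the $*$-algebra $D$ contains a spectral projection of $A'$ other than $0$ and $1$.

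The unitary conjugates of a projection $p\neq0,1$ span $\End(V)$. By \eqref{eq:proper}, the set $\{h\in\Un(d):hph^{-1}\in D\}$ is therefore a proper real-analytic subset, and has measure zero. There are finitely many diagonal projections $p$, and Haar measure is invariant under conjugation. Hence, for almost every $A$, no non-trivial spectral projection of $A'$ lies in $D$.
\end{proof}

\subsection{Covariance}

\begin{lemma}\label{lm:covariance}
Let $v$ be a block from $V$ to $V$, and let $(\xi,\eta)$ be a pair for $X=v^w$. Then
\[
T_X\gamma_w\xi=\Theta_v(\gamma)_w\,\eta,\qquad\gamma\in\End(V).
\]
\end{lemma}

\begin{proof}
We claim that
\begin{equation}\label{eq:covariance}
(\id\otimes\tr)\big(X(\gamma_w\otimes1)X^*\big)=\Theta_v(\gamma)_w.
\end{equation}
Write $X=X_1\cdots X_L$ letter by letter, and consider the summand of $\gamma_w$ acting on the $s$-th factor. The blocks $X_{s+1},\dots,X_L$ commute with it, and cancel against their adjoints. The blocks $X_1,\dots,X_{s-1}$ are removed by \eqref{eq:traceW}. What remains is $\Theta_v(\gamma)$ or $-\Theta_{\overline v}(\gamma^{\mathsf T})$ on the $s$-th factor, according to the sign of the letter. Finally,
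\[
\Theta_{\overline v}(\gamma^{\mathsf T})_{ik}=\sum_{j,l}\gamma_{lj}\tr(v_{ij}^*v_{kl})=\Theta_v(\gamma)_{ki}.
\]
This proves \eqref{eq:covariance}. Apply it to $\eta$ and use $X^*\eta=\xi\otimes1$.
\end{proof}

\subsection{Inert sub-blocks}

\begin{lemma}\label{lm:inert}
If a sub-block of $u^w$ from $R$ to $R'$ is inert, then $K$ acts trivially on $R$ and on $R'$.
\end{lemma}

\begin{proof}
Write the sub-block as $\varphi\otimes1$, and let $\rho,\rho'$ be the representations of $\fsl_d$ on $R,R'$. Lemma \ref{lm:covariance} gives
\[
\rho'(\Theta_u(\gamma))=\varphi\rho(\gamma)\varphi^{-1},\qquad\gamma\in\fsl_d.
\]
Suppose that $\rho\neq0$. Since $\fsl_d$ is simple, $\rho$ is injective. It follows that $\Theta_u$ is bijective on $\fsl_d$, that $\rho'$ is injective, and that $\Theta_u$ is an automorphism of the Lie algebra $\fsl_d$. Thus $\Theta_u$ preserves the Killing form, which is a multiple of $\Tr(\gamma\delta)$. As $\Theta_u$ commutes with taking adjoints, it is an isometry of $\fsl_d$. Lemma \ref{lm:transparent} now gives $\fsl_d\subset D$, contrary to \eqref{eq:proper}. Hence $\rho=0$.

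The adjoint of $u^w$ is the block attached to $u^*$ and the reversed word, and $u^*$ is not a tensor product. The same argument applied to this block gives $\rho'=0$.
\end{proof}

By a \emph{basic block} we mean an irreducible sub-block of $u^w$ for some word $w$, possibly empty. The conjugate of a basic block is basic, and it is inert if and only if the original block is.

\begin{corollary}\label{cor:Ad}
If $X$ is basic, then $\Ad X$ is the direct sum of the trivial block, on the scalar operators, and of basic blocks none of which is inert.
\end{corollary}

\begin{proof}
If $X$ is a sub-block of $u^w$, then $\Ad X$ is a sub-block of $u^{w\overline w}$. The scalar operators carry the trivial block. Decompose the complement, on the traceless operators, into irreducible sub-blocks. If one of these were inert, Lemma \ref{lm:inert} would produce an invariant pair $(S,S')$ for $\Ad X$ with $S$ traceless and non-zero. This contradicts Lemma \ref{lm:schur}.
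\end{proof}

\section{Rigidity of Leading Eigenvectors}\label{sec:rigidity}

Fix a balanced word $w$. For $A,B\in\Un(d)$ put
\begin{equation}\label{eq:XAB}
X(A,B)=\big((A\otimes B)u\big)^w=(\pi_w(A)\otimes1)(Bu)^w,\qquad T(A,B)=T_{X(A,B)}.
\end{equation}

\begin{proposition}\label{prop:rigidity}
Let $|\lambda|=1$. For almost every $(A,B)$, each $\xi\in\ker(T(A,B)-\lambda)$ is invariant and satisfies
\[
(B'u)^w\xi=\lambda\xi\otimes1\qquad\text{for all }B'\in\Un(d).
\]
\end{proposition}

The map $T$ is real-analytic on the connected manifold $\Un(d)^2$. The set $\Omega$ on which $T-\lambda$ has maximal rank is therefore open and of full measure. On $\Omega$, the orthogonal projection $\Pi$ onto $\ker(T-\lambda)$ is smooth. Fix a point $(A,B)\in\Omega$ at which Lemma \ref{lm:mixing} holds, and a vector $\xi$ in the kernel at that point. We prove the proposition by varying the two unitaries in turn.

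\subsection{Variation of $B$}
Keep $A$ fixed and let $B$ move along a smooth curve inside $\Omega$. Denote derivatives by a dot, and put $\beta=\dot BB^{-1}$. Differentiating a letter $+$ inserts $1\otimes\beta$ on its left, and differentiating a letter $-$ inserts $-1\otimes\beta$ on its right. Hence $\dot XX^*$ is a sum of terms $\pm Y(1\otimes\beta)Y^*$, one for each letter and with the sign of that letter, where $Y$ is an initial segment of the product $X$. Since $w$ is balanced, \eqref{eq:traceW} gives
\[
(\id\otimes\tr)(\dot XX^*)=0.
\]
If $\zeta\in\ker(T-\lambda)$, then $X\zeta=\lambda\zeta\otimes1$ by Lemma \ref{lm:transparent}, and so
\[
\dot T\zeta=(\id\otimes\tr)(\dot XX^*X\zeta)=\lambda\,(\id\otimes\tr)(\dot XX^*)\,\zeta=0.
\]
Differentiating $(T-\lambda)\Pi=0$ now yields $(T-\lambda)\dot\Pi=0$, that is, $\dot\Pi=\Pi\dot\Pi$. Taking adjoints gives $\dot\Pi=\dot\Pi\Pi$. Since $\dot\Pi=\Pi\dot\Pi+\dot\Pi\Pi$, we conclude that $\dot\Pi=0$.

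The kernel is thus locally independent of $B$. Consequently
\begin{equation}\label{eq:allB}
X(A,B')\xi=\lambda\xi\otimes1
\end{equation}
for all $B'$ near $B$, and by analyticity for all $B'\in\Un(d)$.

\subsection{Variation of $A$}
Write $X=X(A,B)$, $T=T(A,B)$ and $\Theta=\Theta_{(A\otimes B)u}$. Given $\gamma\in\fsu_d$, put $\alpha=\gamma-\Theta(\gamma)\in\fsu_d$. For small real $s$, the vector $\xi(s)=\Pi(e^{s\alpha}A,B)\xi$ satisfies
\[
X\xi(s)=\lambda e^{-s\alpha_w}\xi(s)\otimes1.
\]
Differentiating at $s=0$ shows that $\dot\xi$ is transparent for $X$, and that
\[
(T-\lambda)\dot\xi=-\lambda\alpha_w\xi.
\]
On the other hand, Lemma \ref{lm:covariance} gives $T\gamma_w\xi=\lambda\Theta(\gamma)_w\xi$, whence
\[
(T-\lambda)\gamma_w\xi=-\lambda\alpha_w\xi.
\]
Therefore $\dot\xi-\gamma_w\xi$ lies in $\ker(T-\lambda)$ and is transparent. So $\gamma_w\xi$ is transparent, and
\[
\|\gamma_w\xi\|=\|T\gamma_w\xi\|=\|\Theta(\gamma)_w\xi\|.
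\]
This holds for every $\gamma\in\fsu_d$, so it can be iterated. Since $\Theta^m(\gamma)\to0$ by Lemma \ref{lm:mixing}, we obtain $\gamma_w\xi=0$. Thus $\xi$ is invariant.

Scalar matrices act trivially on $V^w$ because $w$ is balanced, so $\pi_w(A)\xi=\xi$. Proposition \ref{prop:rigidity} now follows from \eqref{eq:XAB} and \eqref{eq:allB}. \qed

\section{Identities with Biunitary Constants}\label{sec:identities}

\subsection{Statement}
Let $X_i$ be a basic block from $E_i$ to $E_i'$ for $0\leqslant i\leqslant r$, and let $\varepsilon_1,\dots,\varepsilon_r\in\{\pm1\}$. We call
\begin{equation}\label{eq:reduced}
Y(B)=X_0B^{\varepsilon_1}X_1B^{\varepsilon_2}\cdots B^{\varepsilon_r}X_r
\end{equation}
a \emph{reduced product of length $r$} if $X_i$ is not inert whenever $1\leqslant i\leqslant r-1$ and $\varepsilon_i\neq\varepsilon_{i+1}$. A pair of invariant vectors is \emph{persistent} for a family of blocks indexed by $B\in\Un(d)$ if it is a pair for every member of the family.

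\begin{proposition}\label{prop:identities}
Let $Y$ be a reduced product of length $r$.
\begin{enumerate}[$(a)$]
\item If $r\geqslant1$, then $Y$ has no non-zero persistent pair.
\item If $(\sigma,\sigma')$ is a persistent pair for $\Ad Y$, then $\sigma$ is scalar.
\end{enumerate}
\end{proposition}

Write $(a)_r$ and $(b)_r$ for these assertions about all reduced products of length $r$. Assertion $(b)_0$ is Lemma \ref{lm:schur}. The others are proved together by induction.

\subsection{Reduction to shorter products}

\begin{lemma}\label{lm:peel}
For $r\geqslant1$, the assertions $(a)_{2r}$ and $(b)_{r-1}$ imply $(b)_r$.
\end{lemma}

\begin{proof}
We have
\[
\Ad Y(B)=X_0B^{\varepsilon_1}\cdots X_{r-1}B^{\varepsilon_r}\,(\Ad X_r)\,B^{-\varepsilon_r}\overline X_{r-1}\cdots B^{-\varepsilon_1}\overline X_0.
\]
Decompose the middle block by Corollary \ref{cor:Ad}. The decomposition is $K$-stable and independent of $B$, so the components of $(\sigma,\sigma')$ are persistent. Each non-inert summand gives a reduced product of length $2r$, and the corresponding component vanishes by $(a)_{2r}$. Hence $\sigma=\sigma_1\otimes1_{E_r}$ and $\sigma'=\sigma_1'\otimes1_{E_r'}$. On the remaining summand $B^{\varepsilon_r}$ cancels against $B^{-\varepsilon_r}$. Thus $(\sigma_1,\sigma_1')$ is persistent for $\Ad(X_0B^{\varepsilon_1}\cdots X_{r-1})$, and $(b)_{r-1}$ applies.
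\end{proof}

\subsection{The leading coefficient}
For $g\in\GL_d(\C)$, define column vectors and row vectors by
\[
b_{1}=ge_1,\qquad b_{-1}=ge_d,\qquad\ell_{1}=e_1^{\mathsf T}g^{-1},\qquad\ell_{-1}=e_d^{\mathsf T}g^{-1}.
\]
For a block $X$, a row vector $\ell$ and a column vector $b$, write $\ell Xb\in\Hom(E,E')$ for the matrix with entries $\ell x_{ij}b$.

\begin{lemma}\label{lm:slices}
Given a reduced product \eqref{eq:reduced}, there exists $g\in\GL_d(\C)$ such that
\[
P_i:=\ell_{\varepsilon_i}X_ib_{\varepsilon_{i+1}}\neq0,\qquad1\leqslant i\leqslant r-1.
\]
\end{lemma}

\begin{proof}
Each $P_i$ is a regular function of $g$, and $\GL_d(\C)$ is irreducible. It is enough to show that no single $P_i$ vanishes identically. The entries of $P_i$ are the numbers $\Tr(m\,b_{\varepsilon_{i+1}}\ell_{\varepsilon_i})$, where $m$ runs over the entries of $X_i$.

If $\varepsilon_i=\varepsilon_{i+1}$, then $b_{\varepsilon_{i+1}}\ell_{\varepsilon_i}$ runs over all idempotents of rank one. These span $M$, and $X_i\neq0$. If $\varepsilon_i\neq\varepsilon_{i+1}$, it runs over all nilpotents of rank one, and these span the traceless matrices. In that case $P_i$ vanishes identically only if every entry of $X_i$ is scalar, which is excluded because $X_i$ is not inert.
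\end{proof}

\begin{lemma}\label{lm:half}
Assertion $(a)_1$ holds. For $r\geqslant2$, assertion $(b)_{\lfloor r/2\rfloor-1}$ implies $(a)_r$.
\end{lemma}

\begin{proof}
Let $r\geqslant1$, and suppose that $(\xi,\eta)$ is a non-zero persistent pair for \eqref{eq:reduced}. Put $s=\lfloor r/2\rfloor$ and $p=r-s$. Choose $g$ as in Lemma \ref{lm:slices}, and set
\[
P=P_p\otimes\cdots\otimes P_{r-1}\neq0,
\]
with $P=1$ if $r=1$. We first show that
\begin{equation}\label{eq:nonzero}
P\xi\neq0.
\end{equation}
This is clear for $r=1$. For $r\geqslant2$, the product $Z=X_pB^{\varepsilon_{p+1}}\cdots B^{\varepsilon_{r-1}}X_{r-1}$ is reduced of length $s-1$. Let $\sigma$ and $\sigma'$ be the partial traces of $\xi\xi^*$ and $\eta\eta^*$ onto the factors with indices $p,\dots,r-1$. They are invariant, and by Lemma \ref{lm:marginal} they form a persistent pair for $\Ad Z$. By $(b)_{s-1}$, the operator $\sigma$ is a positive scalar. Hence $\|P\xi\|^2=\Tr(\sigma P^*P)>0$.

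Now factor $Y=Y_LY_R$, where
\[
Y_L(B)=X_0B^{\varepsilon_1}\cdots B^{\varepsilon_{p-1}}X_{p-1},\qquad Y_R(B)=B^{\varepsilon_p}X_p\cdots B^{\varepsilon_r}X_r.
\]
For $y\in W$ and $B\in\Un(d)$ we have
\begin{equation}\label{eq:twosides}
Y_R(B)(\xi\otimes y)=Y_L(B)^{-1}(\eta\otimes y).
\end{equation}
Both sides are regular functions of $B\in\GL_d(\C)$, in which $\Un(d)$ is Zariski dense. So \eqref{eq:twosides} also holds for
\[
B=g\,\mathrm{diag}(t,1,\dots,1,t^{-1})\,g^{-1},\qquad t\in\C^\times.
\]
Here $B^{\varepsilon}$ is a Laurent polynomial in $t$ of degree $1$, with leading coefficient $b_\varepsilon\ell_\varepsilon$. The right side of \eqref{eq:twosides} has degree at most $p-1\leqslant s$. The left side contains $s+1$ factors $B^{\pm1}$, and its coefficient of $t^{s+1}$ is
\[
(P\otimes Q_y)\xi\otimes b_{\varepsilon_p},\qquad Q_y=\ell_{\varepsilon_r}X_ry.
\]
Therefore $(P\otimes Q_y)\xi=0$ for every $y\in W$.

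Let $y$ run over an orthonormal basis of $W$. Writing $x_{ij}$ for the entries of $X_r$ and $\ell=\ell_{\varepsilon_r}$, we find from \eqref{eq:biunitary} that
\[
\sum_y(Q_y^*Q_y)_{jl}=\sum_i\ell\,x_{il}x_{ij}^*\,\ell^*=\|\ell\|^2\delta_{jl}.
\]
Thus $\|\ell\|^2\|P\xi\|^2=\sum_y\|(P\otimes Q_y)\xi\|^2=0$, which contradicts \eqref{eq:nonzero}.
\end{proof}

\subsection{Proof of Proposition \ref{prop:identities}}
We prove $(a)_r$ by induction on $r$, the case $r=1$ being contained in Lemma \ref{lm:half}. Let $r\geqslant2$ and assume $(a)_j$ for $1\leqslant j<r$. Starting from $(b)_0$, Lemma \ref{lm:peel} gives $(b)_j$ whenever $2j<r$. This range includes $j=\lfloor r/2\rfloor-1$, so Lemma \ref{lm:half} gives $(a)_r$. Once $(a)$ is known for all lengths, $(b)$ follows from Lemma \ref{lm:peel}. \qed

\section{Proof of Theorems \ref{thm:main} and \ref{thm:qubit}}\label{sec:proofs}

\subsection{Choice of the dressing}
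The block attached to $(a\otimes b)U$ is $v=(A\otimes B)u$, with $(A,B)=(b,a)$. There are countably many balanced words and countably many roots of unity. After discarding a null set, we may assume that the conclusion of Proposition \ref{prop:rigidity} holds at $(A,B)$ for every balanced word $w$ and every root of unity $\lambda$.

The mirror image of $(a\otimes b)U$ is $(b\otimes a)FUF$, which is a dressing of another interacting dual-unitary gate. It therefore suffices to treat the transfer matrices of $v$. They are contractions, so their unimodular eigenvalues have no non-trivial Jordan blocks, and we need only determine the eigenvectors.

\subsection{Two replicas in any dimension}
Fix $x\geqslant1$. Let $H=\End(V^{\otimes x})$, and let $Z$ be the block $v^{+^x-^x}$ on $H$. The word $+^x-^x$ is its own conjugate, so \eqref{eq:word} identifies $T_x^{(2)}$ with $T_{\Ad Z}$. By Lemma \ref{lm:transparent}, its eigenvectors with $|\lambda|=1$ are the solutions $O\in\End(H)$ of
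\begin{equation}\label{eq:eigen}
Z(O\otimes1)Z^*=\lambda O\otimes1.
\end{equation}

Write $\End(V)=\C1\oplus\fsl_d$, and decompose $H$ according to the last site at which the factor is traceless:
\[
H=\bigoplus_{j=0}^xH_j,\qquad H_0=\C1,\qquad H_j=\End(V^{\otimes(j-1)})\otimes\fsl_d\otimes1^{\otimes(x-j)}\quad(j\geqslant1).
\]
The dimensions $1$ and $(d^2-1)d^{2j-2}$, for $1\leqslant j\leqslant x$, are distinct. For every choice of $(A,B)$, the block $v\overline v$ splits along $\C1\oplus\fsl_d$ and is trivial on the first summand. Hence $Z$ restricts to a block $Z_j(A,B)$ from $H_j$ to $H_j$.

Let $u^\natural$ be the restriction of $u\overline u$ to $\fsl_d$. For $j\geqslant1$ and $B'\in\Un(d)$,
\[
Z_j(1,B')=(B'u)^{j-1}\,B'\,u^\natural\,B'^{-1}\,(\overline uB'^{-1})^{j-1}.
\]
The blocks $u$, $\overline u$ and $u^\natural$ are basic, because $V$, $\overline V$ and $\fsl_d$ are irreducible representations of $K$. The exponent changes sign only at $u^\natural$, which is not inert by \eqref{eq:proper}. With trivial blocks at the two ends, $Z_j(1,\cdot)$ is thus a reduced product of length $2j$. Propositions \ref{prop:rigidity} and \ref{prop:identities}$(b)$ now give the following statement, which is trivial for $j=0$:
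\begin{equation}\label{eq:scalar}
\text{if $O\in\End(H_j)$ solves \eqref{eq:eigen} and $\lambda$ is a root of unity, then $O$ is scalar.}
\end{equation}

Consider now an arbitrary $\lambda$ of modulus one. The components of a solution of \eqref{eq:eigen} in the spaces $\Hom(H_l,H_j)$ are again solutions. Let $O\in\Hom(H_l,H_j)$ be a non-zero solution. Then $O^*O\in\End(H_l)$ and $OO^*\in\End(H_j)$ solve \eqref{eq:eigen} with eigenvalue $1$, so by \eqref{eq:scalar} they are non-zero scalars. Thus $O$ is invertible, and comparing dimensions gives $j=l$. Taking determinants in \eqref{eq:eigen} on $H_j\otimes W$ shows that $\lambda$ is a root of unity. By \eqref{eq:scalar} again, $O$ is scalar, and so $\lambda=1$.

The unimodular eigenvectors of $T_x^{(2)}$ are therefore exactly the linear combinations of the $x+1$ projections onto $H_0,\dots,H_x$. This proves Theorem \ref{thm:main}. \qed

\subsection{Any number of replicas for qubits}
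We use the representation theory of the free unitary quantum group $\Un_d^+$. Its coordinate $*$-algebra is generated by the entries of a universal $d\times d$ matrix satisfying \eqref{eq:biunitary}.

\begin{theorem}[Banica \cite{Ba97}; see also \cite{BC07}]\label{thm:banica}
Let $d\geqslant2$. The vectors of $V^w$ fixed by $\Un_d^+$ are the linear combinations of the non-crossing vectors. The irreducible representations $r_z$ of $\Un_d^+$ are indexed by the words $z$, with $r_\emptyset$ trivial, $r_+=V$, $\overline{r_z}=r_{\overline z}$ and
\begin{equation}\label{eq:fusion}
r_y\otimes r_z\simeq\bigoplus_{y=y'c,\ z=\overline cz'}r_{y'z'}.
\end{equation}
\end{theorem}

A block from $V$ to $V$ is a $*$-homomorphism from this algebra to $M$. Consequently a subrepresentation of $V^w$ isomorphic to $r_z$ defines a sub-block $r_z(v')$ of $v'^{\,w}$ for every such block $v'$. Isomorphisms of representations are $K$-equivariant and identify these sub-blocks, independently of $v'$.

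For $z\neq\emptyset$, the block $r_z(u)$ is not inert. Otherwise $\Ad r_z(u)$ would be inert, and by \eqref{eq:fusion} it contains $r_{+-}(u)$ or $r_{-+}(u)$. Then $\Ad u$ or $\Ad\overline u$ would be inert, contrary to \eqref{eq:proper} for $u$ or for $\overline u$.

Now let $d=2$, and let $w$ be balanced. Decompose $V^w$ into irreducible representations of $\Un_2^+$. The components of a vector fixed by $T_{v^w}$ are again fixed. Let $\xi$ be such a component, lying in a copy of $r_z$ with $z\neq\emptyset$. By Proposition \ref{prop:rigidity}, the pair $(\xi,\xi)$ is persistent for the family $r_z(B'u)$. We show that $\xi=0$.

Cut $z=z_1\cdots z_m$ between every two equal adjacent letters, so that each $z_i$ is alternating. Then $r_z\simeq r_{z_1}\otimes\cdots\otimes r_{z_m}$ by \eqref{eq:fusion}. For alternating words, \eqref{eq:fusion} is the Clebsch--Gordan recursion, and $\overline V\simeq V$ as representations of $\SU(2)$. Hence an alternating word of length $n$ restricts to the irreducible representation of $\SU(2)$ of dimension $n+1$. In particular, each $r_{z_i}(u)$ is basic.

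Since $\overline{B'u}=\overline uB'^{-1}$, the powers of $B'$ in the interior of an alternating word cancel. Exactly one factor $B'^{\pm1}$ remains at each cut. There is also a factor $B'$ at the left end if $z$ begins with $+$, and a factor $B'^{-1}$ at the right end if $z$ ends with $-$. None of the blocks $r_{z_i}(u)$ is inert. After adding trivial blocks at the ends where necessary, $r_z(B'u)$ is therefore a reduced product. If its length is positive, Proposition \ref{prop:identities}$(a)$ gives $\xi=0$. If its length is zero, then $m=1$, and $\xi=0$ because $r_z$ has no non-zero $\SU(2)$-invariant vector.

Thus, for every balanced word $w$, the fixed space of $T_{v^w}$ is the fixed space of $\Un_2^+$. Finally, let $\xi$ be an eigenvector of $T_{v^w}$ with any eigenvalue of modulus one. By Lemma \ref{lm:transparent} and \eqref{eq:Ad}, the operator $\xi\xi^*$ is fixed by the transfer matrix of the word $w\overline w$. It is therefore an intertwiner of $\Un_2^+$, and $\C\xi$ is a one-dimensional subrepresentation. We have seen that $\dim r_z\geqslant2$ for $z\neq\emptyset$, so this subrepresentation is trivial. Hence $\xi$ is a linear combination of non-crossing vectors, and its eigenvalue is $1$. Taking $w=(+^x-^x)^k$ proves Theorem \ref{thm:qubit}. \qed

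\appendix

\section{Remarks on Three Replicas}\label{sec:appendix}

Let $d\geqslant3$, and take $u=\sum_{c=1}^dt_c\otimes e_{cc}$, where the $t_c$ are diagonal unitaries which are not all proportional. This is a block, and it is not a tensor product. For any $A,B\in\Un(d)$ and $v=(A\otimes B)u$, we have
\[
v(S\otimes1)v^*=\sum_{c}(At_c)S(At_c)^{-1}\otimes Be_{cc}B^{-1}.
\]
The operators $Be_{cc}B^{-1}$ are mutually orthogonal projections of rank one. It follows that
\[
T_1^{(k)}(S)=\frac1d\sum_c(At_c)^{\otimes k}\,S\,\big((At_c)^{-1}\big)^{\otimes k},\qquad S\in\End(V^{\otimes k}).
\]
This map fixes every permutation of the $k$ tensor factors. For $k=3\leqslant d$ the six permutations are linearly independent, whereas there are only five non-crossing pairings. So every dressing of this gate has an additional fixed vector for three replicas, although almost every dressing is completely chaotic.

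\end{document}
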